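\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{A simple proof of the local extension theorem for proper holomorphic mappings in $\mathbb C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\Lv}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]


\begin{document}
\keywords{proper mapping, extension, Segre varieties, winding number}
\subjclass{Primary 32H40}
\begin{abstract}
Shafikov and Verma proved that a proper holomorphic mapping between bounded domains in $\C^2$ extends across a real analytic boundary piece of finite type whose cluster set lies in another such piece. We give a direct proof, in which the only boundary regularity theorem quoted is the classical one for strictly pseudoconvex hypersurfaces. A winding number argument replaces the stratification of the boundary and the removal of singularities of analytic sets. The proof needs only one point of the cluster set to lie in the second piece.
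\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Diederich and Pinchuk \cite{DP1}, a proper holomorphic mapping between bounded domains in $\C^2$ with real analytic boundaries continues past the boundary, whether or not the domains are pseudoconvex. Shafikov and Verma \cite{SV1} obtained the following local form of this result. Our aim is to prove it more simply.

\begin{theorem}\label{main}
Let $f:D\to D'$ be a proper holomorphic mapping between bounded domains in $\C^2$, and let $M\subset\partial D$ and $M'\subset\partial D'$ be relatively open. Assume that
\begin{itemize}
\item[(i)] $\partial D$ near $\ov M$ and $\partial D'$ near $\ov{M'}$ are smooth, real analytic and of finite D'Angelo type,
\item[(ii)] the cluster set $cl_f(M)$ lies in $M'$.
\end{itemize}
Then $f$ extends holomorphically to a neighborhood of every point of $M$.
\end{theorem}

The proof in \cite{SV1} stratifies both hypersurfaces by the behavior of the Levi form and treats the strata in turn. The strata of dimension three and two in $M$ are covered by earlier work, notably \cite{V}. For the others an analytic set is built from Segre varieties, and its limit points are removed by means of volume estimates and theorems of Bishop, Chirka, Shiffman and Sibony. Tr\'epreau's theorem then extends $f$ as a correspondence, and a further theorem of \cite{DP1} makes the extension single valued. A second proof in \cite{SV2} uses the same stratification.

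Recently Edigarian \cite{E} proved the global theorem in every dimension. He shows that $f$ is continuous on $\ov D$ and then applies the theorem that continuous CR mappings between such hypersurfaces are analytic (\cite{DP2}; in $\C^2$ it is due to Huang \cite{H}). His argument uses the whole of both boundaries, so it does not give Theorem~\ref{main} as it stands. Moreover, the theorem on CR mappings has a long proof of its own, which contains all the reflection at Levi degenerate points.

The proof below uses none of these results. Apart from textbook material it quotes only the strictly pseudoconvex case, Theorem~\ref{classical}, and it treats all points of $M$ alike. It has three steps.

First, $f$ is continuous up to $M$ and has discrete fibers there. The distance estimate in this step, and the iteration that yields it, are those of \cite{E}. We localize the estimate with weights in the style of Catlin \cite{Ca}, and prove it for $f$ and $f^{-1}$ at once. Pushing plurisubharmonic functions forward is a classical device; see \cite{R}.

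Second, the Segre variety of $f(z)$ depends holomorphically on $z$ across $M$. This is the extension of the reflection function, as in \cite{H}, and the analytic set we use is the familiar one of \cite{DP1,DP2,SV1}. The main difficulty is to keep that set from escaping from a small neighborhood in the target. We do this with a winding number along parallel segments leaving $D$, an argument which appears to be new.

Third, $f$ itself extends. We prove transversality by a divisibility argument in the spirit of Ebenfelt and Son \cite{ES}. Then, as in Pinchuk and Shafikov \cite{PS}, we observe that the monodromy can be seen inside $D$. In $\C^2$ one explicit disc suffices for this.

These steps give a little more than Theorem~\ref{main}.

\begin{theorem}\label{point}
Let $f:D\to D'$ be a proper holomorphic mapping between bounded domains in $\C^2$, let $p\in\partial D$, and let $p'\in cl_f(p)$. If $\partial D$ near $p$ and $\partial D'$ near $p'$ are smooth, real analytic and of finite type, then $f$ extends holomorphically to a neighborhood of $p$.
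\end{theorem}

For strictly pseudoconvex $p$ this is contained in \cite{SV2}. Since $D'$ is bounded, $cl_f(p)$ is never empty, so Theorem~\ref{point} implies Theorem~\ref{main}.

\section{Notation and preliminaries}

We write $\B(z,r)$ for an open ball and $\delta(z)$ for $\dist(z,\partial D)$. Primes mark objects in the target. The constants $c,C>0$ may change from line to line.

Call $p\in\partial D$ \emph{regular} if near $p$ we have $D=\{\rho<0\}$, where $\rho$ is real analytic, $d\rho\neq0$, and the hypersurface $\{\rho=0\}$ is of finite type. From now on $M$ denotes a small piece of this hypersurface. Finite type means that $M$ contains no germ of a complex curve. In $\C^2$ it is equivalent to say that the complex tangential vector fields and their iterated brackets span each tangent space of $M$; see \cite{BER}. The set $T\subset M$ where the Levi form vanishes is then real analytic of dimension at most two.

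The cluster set $cl_f(p)\subset\partial D'$ consists of all limits of sequences $f(z^j)$ with $z^j\to p$, and $cl_f(M)$ is the union of these sets over $p\in M$. If $p$ is regular, then $cl_f(p)$ is connected, being the decreasing intersection of the continua $\ov{f(D\cap\B(p,r))}$ for small $r$.

At a regular point there are \emph{normal coordinates} \cite{BER}, in which $p=0$ and
\[
\rho=\im z_2-\varphi(z_1,\bar z_1,\re z_2),\qquad \varphi(z_1,0,\cdot)=\varphi(0,\bar z_1,\cdot)=0 .
\]
The complexification $\rho(z,\bar w)$ satisfies $\rho(z,0)=z_2/2i$. Take a small bidisc $U_2$ with first factor $\Delta$, and a much smaller neighborhood $U_1=\{|z_1|<\ep,\ |\re z_2|<\ep,\ |\rho|<\ep\}$. For $w\in U_1$ the \emph{Segre variety} $Q_w=\{z\in U_2:\rho(z,\bar w)=0\}$ is a graph over $\Delta$, parametrized by
\[
\ga_w(\zeta)=(\zeta,h(\zeta,\bar w)),\qquad h(\zeta,\bar w)=\sum_{k\ge0}\ov{a_k(w)}\,\zeta^k .
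\]
The $a_k$ are holomorphic, $a_k(0)=0$, and $a_0(w)=w_2$. Two distinct Segre varieties meet in at most a countable set. We use the following standard facts for $z,w\in U_1$.
\begin{itemize}
\item[(S1)] $z\in Q_w$ if and only if $w\in Q_z$, and $z\in Q_z$ if and only if $z\in M$.
\item[(S2)] If $z\in M\cap Q_w$ and $z_1=w_1$, then $z=w$. Indeed, both points lie on the graph $Q_z$.
\item[(S3)] Some $a_k(\cdot,0)$ is not identically zero, since otherwise $M$ would contain $\{z_2=0\}$. Hence only finitely many points share a Segre variety, and $Q_w=Q_0$ only for $w=0$.
\item[(S4)] If $z\in M$, then $Q_z$ is tangent to $M$ at $z$. If $z\in M\sm T$, then $z$ is isolated in $M\cap Q_z$. Both are clear in normal coordinates at $z$.
\item[(S5)] A local biholomorphism $g$ sending $M$ to $M'$ sends $Q_w$ locally to $Q'_{g(w)}$.
\end{itemize}

We also use the basic theory of analytic sets \cite{Ch}. If a pure two-dimensional analytic set projects to $\C^2$ with discrete fibers, then it is locally a finite branched covering. For such a covering, symmetric functions of the values of a holomorphic function on a fiber are holomorphic on the base. Likewise the sum and the maximum over a fiber of a plurisubharmonic function are plurisubharmonic. Fibers are counted with multiplicity.

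The following theorem combines the smoothness theorem of Pinchuk and Tsyganov \cite{PT} with the reflection principle of Lewy \cite{L} and Pinchuk \cite{P}. In $\C^2$ it applies wherever both Levi forms are nonzero.

\begin{theorem}\label{classical}
A nonconstant continuous CR mapping between connected, real analytic, strictly pseudoconvex hypersurfaces in $\C^2$ extends biholomorphically to a neighborhood of each point.
\end{theorem}

\section{Strategy for the proof of Theorems \ref{main} and \ref{point}}

Let $f$, $p$ and $p'$ be as in Theorem~\ref{point}. The first step is proved in Section~4.

\begin{proposition}\label{p1}
Near $p$, the mapping $f$ extends continuously to $\ov D$, with $f(p)=p'$ and with discrete fibers. It extends biholomorphically across a dense open subset of $\partial D$ near $p$.
\end{proposition}

Granting this, take normal coordinates at $p$ and $p'$. Choose the neighborhoods so that Proposition~\ref{p1} holds in $U_2$ and $f(\ov D\cap U_2)\subset U_1'$. Each point of $U^+=U_1\sm\ov D$ lies on a unique \emph{vertical segment}
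\[
w(t)=q+(0,it),\qquad q\in M\cap U_1,\quad 0<t<\ep .
\]
As $w(t)$ moves away from $D$, its Segre variety moves into $D$:
\begin{equation}\label{mono}
\frac{\partial}{\partial t}\,\rho\big(\ga_{w(t)}(\zeta)\big)\le-\frac12,\qquad\zeta\in\Delta .
\end{equation}
This holds for small $U_2$ because the derivative is $-1$ at the origin. Since $\ga_q(q_1)=q$, it follows that $\ga_w(w_1)\in D$ for $w\in U^+$. Let $\Omega_w$ be the component of $\{\zeta\in\Delta:\ga_w(\zeta)\in D\}$ that contains $w_1$. By \eqref{mono}, \emph{the domains $\Omega_{w(t)}$ increase with $t$}.

\begin{definition}
$V=\{(w,w')\in U^+\times U_1':f(\ga_w(\Omega_w))\subset Q'_{w'}\}$.
\end{definition}

Over points of $U^+$ near those where $f$ already extends, $V$ contains the graph of $f$ by (S5). In Section~5 we follow this graph along vertical segments and show that $w'$ cannot escape. If $\Omega_w$ is small, then its image surrounds $w_1'$. If $\Omega_w$ is not small, then only countably many limits of $w'$ are possible. This gives the second step.

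\begin{proposition}\label{p2}
The functions $A_k=a_k'\circ f$, $k\ge0$, extend holomorphically to a common neighborhood $U_0$ of the origin. For each $w\in U_0\sm\ov D$ there is a point $(w,w')\in V$ with $A_k(w)=a_k'(w')$ for all $k$.
\end{proposition}

In Section~6 we solve the equations $a_k'(z')=A_k(z)$ for $z'$, which completes the proof of both theorems.

\begin{proposition}\label{p3}
The mapping $f$ extends holomorphically to a neighborhood of the origin.
\end{proposition}

\section{$f$ is continuous if $cl_f(p)$ contains a regular point}

In this section we use the original coordinates, and $p\in\partial D$, $p'\in\partial D'$ are regular points. Let $e$ be the inner unit normal at $p$. For $z\in D$ near $p$ and small $\tau\ge0$,
\begin{equation}\label{normal}
z+\tau e\in D,\qquad \delta(z+\tau e)\ge\delta(z)+\tau/2 .
\end{equation}

\begin{lemma}\label{weight}
There are a ball $U$ about $p$ and an integer $N$ with the following property. For every small $\eta>0$ there is a smooth function $\Phi$ on the layer $\Lambda_\eta=\{z\in D\cap U:\delta(z)<\eta^N\}$ such that $|\Phi|\le\eta$ and $\Phi-|z|^2$ is plurisubharmonic.
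\end{lemma}

\begin{proof}
Let $L$ be a smooth unit $(1,0)$ vector field near $p$ with $L\rho=0$, and let $\sigma_0$ be the Levi form of $\rho$ on $L$. By induction, the component of any iterated bracket of $\re L$ and $\im L$ transverse to their span is a combination of $\sigma_0$ and its derivatives along these two fields. Finite type therefore gives $X_1,\dots,X_k\in\{\re L,\im L\}$, $k\ge0$, such that the functions $\sigma_j=X_j\sigma_{j-1}$ satisfy $\sigma_k(p)\neq0$. Choose $U$ so that $\sigma_k^2\ge c$ on $U$ and \eqref{normal} holds on $D\cap U$.

Let $\Lv$ denote the complex Hessian evaluated on a unit vector $v$, and put $x=|\partial\rho(v)|$. Then $v=\alpha L+O(x)$ with $|\alpha|=1$. Direct computation gives, for $\tau>0$,
\begin{align*}
\Lv(\rho^2)&\ge2x^2-C|\rho|,\\
\Lv(\rho\sigma_0)&\ge\sigma_0^2-Cx-C|\rho|,\\
\Lv\big(-\tau^2\cos(\sigma_{j-1}/\tau)\big)&\ge\sigma_j^2-Cx-C\tau-C\sigma_{j-1}^2/\tau^2 .
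\end{align*}
Put $c_k=1$, and for $j=k,\dots,1$ put $\tau_j=\eta/c_j$ and $c_{j-1}=\tau_j^{-3}$. These numbers are fixed powers of $\eta$, and $1\le c_j\le c_0$. On the set $|\rho|\le\eta^2/c_0^2$ consider
\[
\Phi_0=\frac{c_0^2}{\eta}\rho^2+c_0\rho\sigma_0-\sum_{j=1}^kc_j\tau_j^2\cos(\sigma_{j-1}/\tau_j).
\]
There $|\Phi_0|\le C\eta^2$. Since $c_j/\tau_j^2=\eta c_{j-1}$, each negative term in $\sigma_{j-1}^2$ is absorbed by the positive term $c_{j-1}\sigma_{j-1}^2$. Hence
\[
\Lv\Phi_0\ge\sigma_k^2+2c_0^2x^2/\eta-Cc_0x-C\eta\ge c-C\eta .
\]
A fixed multiple of $\Phi_0$ has the required properties.
\end{proof}

Let $\Gamma\subset D\times D'$ be the graph of $f$, with fibers $\Gamma(z)\subset D'$ and $\Gamma^{-1}(z')\subset D$. The next two lemmas use only that both projections of $\Gamma$ are proper branched coverings with at most $d$ sheets. \emph{They therefore remain true with $D$ and $D'$ interchanged.}

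\begin{lemma}\label{distance}
For $(z,z')\in\Gamma$ near $(p,p')$ we have $\log\dfrac1{\delta(z)}\le C\log^2\dfrac1{\delta'(z')}$.
\end{lemma}

\begin{proof}
Write $t=\delta(z)$ and $s=\delta'(z')$. We claim that there is a constant $K$ such that, whenever $(z,z')$ is near $(p,p')$ and $t\le s^K$, some $(y,y')\in\Gamma$ satisfies
\begin{equation}\label{step}
|y-z|\le s,\quad|y'-z'|\le s,\quad\delta'(y')\ge\tfrac98s,\quad\delta(y)\le ts^{-K}.
\end{equation}

By \eqref{normal}, the ray from $z$ in the direction $-e$ first meets $\partial D$ within distance $2t$. Take a point $b\in D$ on this segment so close to $\partial D$ that $\delta'<s/2$ on $\Gamma(b)$. The points of $\Gamma(b)$ are at distance at least $s/2$ from $z'$, and there are at most $d$ of them. So for a suitable linear form $\ell$ of norm one, the holomorphic function
\[
H(y)=\prod_{y'\in\Gamma(y)}\ell(y'-z')
\]
satisfies $|H|\le C$ on $D$, $H(z)=0$ and $|H(b)|\ge cs^d$.

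For $y\in D\cap U$, let $H_n(y)$ be the $n$th Taylor coefficient of $\zeta\mapsto H(y+\zeta e)$ at $\zeta=t$. Suppose that $|H_n(z)|\le(s^{d+1}/t)^n$ for all $n\ge1$. Then the Taylor series at $y=z$ converges for $|\zeta-t|\le3t$ and represents $H$ on the segment from $z+te$ to $b$. This gives $|H(b)-H(z)|\le Cs^{d+1}$, which is false for small $s$. So there is $n\ge1$ with $t|H_n(z)|^{1/n}>s^{d+1}$. On the other hand, \eqref{normal} and Cauchy's inequalities give $t|H_n(y)|^{1/n}\le Ct/(t+\delta(y))$, with $C$ independent of $n$.

Take $\Phi$ from Lemma~\ref{weight} with $\eta=s^3$. For a suitable constant $C_1$, the function
\[
u(y)=\log\big(t|H_n(y)|^{1/n}\big)+s^{-3}\big(\Phi(y)-|y-z|^2\big)-C_1
\]
is plurisubharmonic on $\Lambda_\eta$ and, for small $s$, satisfies
\[
u(z)\ge(d+2)\log s,\qquad u(y)\le\log\frac t{t+\delta(y)}-\frac{|y-z|^2}{s^3}\le0 .
\]
Put $K_0=8^4(d+3)$ and $K=K_0+3N+1$. Wherever $u(y)\ge K_0\log s$ we have
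\begin{equation}\label{support}
|y-z|\le s,\qquad\delta(y)\le ts^{-K_0}\le s^{3N+1}.
\end{equation}
Hence $\max(u,K_0\log s)$ extends by the constant $K_0\log s$ to a plurisubharmonic function on $D$. Let $u'(y')\le0$ be its maximum over $\Gamma^{-1}(y')$.

The ball $\B(z'+se'/2,s/8)$ fills the fraction $8^{-4}$ of $\B(z',s)$, and $\delta'\ge9s/8$ on it. If $u'$ were equal to $K_0\log s$ throughout the smaller ball, the sub-mean value inequality on the larger one would give $u'(z')\le(d+3)\log s<u(z)$, which is absurd. So $u(y)>K_0\log s$ for some $(y,y')\in\Gamma$ with $y'$ in the smaller ball. By \eqref{support} this proves the claim.

Now fix $s_*>0$ so small that the claim holds on $\B(p,10s_*)\times\B(p',10s_*)$. Start at a point of $\Gamma$ in $\B(p,s_*)\times\B(p',s_*)$, with boundary distances $t_0,s_0$. Apply \eqref{step} repeatedly, as long as the current distances satisfy $s_j<s_*$ and $t_j\le s_j^K$. Since $s_{j+1}\ge\frac98s_j$, the total displacement in each factor is less than $9s_*$, so the claim remains available. The process stops after $j\le C\log(1/s_0)$ steps, and $t_j\le t_0s_0^{-Kj}$. At that stage either $t_j>s_0^K$, or else $s_j\ge s_*$ and $t_j\ge c$ by properness. In both cases $\log(1/t_0)\le C\log^2(1/s_0)$.
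\end{proof}

\begin{lemma}\label{finite}
At most $d$ points $q$ near $p$ satisfy $(q,p')\in\ov\Gamma$.
\end{lemma}

\begin{proof}
Let $\omega(s)$ stand for any function of the form $C\exp(-c\sqrt{\log(1/s)})$. By Lemma~\ref{distance} with the domains interchanged, there is a ball $\B(p,2r)\subset U$ such that $\delta(y)\le\omega(\delta'(y'))$ whenever $(y,y')\in\Gamma$, $y\in\B(p,2r)$ and $y'$ is near $p'$.

Let $(z,z')\in\Gamma$ with $|z-p|<r$ and $z'$ near $p'$. Put $s=\delta'(z')$ and $G=\Gamma^{-1}(\B(z',s))$. Then $G\cap\B(z,r)\subset\Lambda_\eta$ with $\eta=\omega(s)<r^2/4$. The function $\max(\Phi(y)-|y-z|^2,-r^2/2)$ on $G\cap\B(z,r)$ extends by the constant $-r^2/2$ to a plurisubharmonic function on $G$. Its maximum $u'$ over the fibers satisfies
\[
u'(z')\ge-\eta,\qquad u'\le\eta-c\mu^2,\qquad\text{where }\mu(y')=\dist(z,\Gamma^{-1}(y')).
\]
Here we used that $D$ is bounded. So the mean of $\mu^2$ over $\B(z',s)$ is at most $C\eta$. The function $\prod_{y\in\Gamma^{-1}(y')}|y-z|^2$ is plurisubharmonic and lies between $c\mu^{2d}$ and $C\mu^2$. Its sub-mean value inequality gives
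\begin{equation}\label{slow}
\dist(z,\Gamma^{-1}(y'))\le\omega(s)\qquad\text{for }|y'-z'|\le s/2 .
\end{equation}

Now let $|z-p|<r/2$ and $s\le\tau$, with $\tau$ small. Move from $z'$ to $z'+\tau e'$ in steps of half the current distance to $\partial D'$, the last step possibly shorter. This distance never exceeds $2\tau$, and each full step multiplies it by at least $5/4$. Applying \eqref{slow} at each step, we obtain
\[
\dist\big(z,\Gamma^{-1}(z'+\tau e')\big)\le\omega_1(\tau):=\sum_{j\ge0}\omega\big(2\tau(4/5)^j\big).
\]
The series converges and $\omega_1(\tau)\to0$ as $\tau\to0$; in particular the successive points stay in $\B(p,r)$. Let $(z,z')\to(q,p')$. We find that every $q\in\B(p,r/2)$ with $(q,p')\in\ov\Gamma$ is within $\omega_1(\tau)$ of the set $\Gamma^{-1}(p'+\tau e')$. This set has at most $d$ points, and $\tau$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
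By Lemma~\ref{finite} with the domains interchanged, $p'$ is isolated in the connected set $cl_f(p)$. So $cl_f(p)=\{p'\}$. The cluster sets of nearby boundary points are then close to $p'$, and for the same reason they are single points. Thus $f$ extends continuously. Its fibers are discrete by Lemma~\ref{finite}, applied at each pair $(q,f(q))$ with $q\in M$.

Given $q\in M\sm T$, take a small ball $B$ about $q$ that misses $T$ and has $f(q)\notin f(\partial B\cap\ov D)$. Take a ball $B'$ about $f(q)$ that misses $f(\partial B\cap\ov D)$ and has $B'\cap D'$ connected. The set $f(B\cap D)\cap B'$ is nonempty, open and closed in $B'\cap D'$, so it is all of $B'\cap D'$. By continuity $f(B\cap M)\supset B'\cap M'$. Hence some point of $B\cap M$ is mapped into $M'\sm T'$, and Theorem~\ref{classical} applies to the CR mapping $f|_M$ near that point. The resulting extension agrees with $f$ in $D$ by boundary uniqueness. Since $M\sm T$ is dense in $M$, the proposition follows.
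\end{proof}

\section{Properties of the set $V$}

We return to the setting of Section~3. For $w$ near a given point $w^0\in U^+$, the identity theorem shows that $(w,w')\in V$ if and only if
\[
\rho'\big(f(\ga_w(\zeta)),\ov{w'}\big)=0
\]
for all $\zeta$ in a fixed small disc about $w_1^0$. These equations are antiholomorphic in $(w,w')$. So $V$ is a closed analytic subset of $U^+\times U_1'$.

For $(w,w')\in V$, the point $w$ determines $Q'_{w'}$, because $f(\ga_w(\Omega_w))$ is uncountable. By (S3), the projection $\pi:V\to U^+$ has finite fibers. The projection $\pi':V\to U_1'$ has countable fibers, because the curve $D\cap U_2\cap f^{-1}(Q'_{w'})$ contains open pieces of only countably many Segre varieties.

Let $V_0$ be the set of points near which $V$ is the graph of a holomorphic function of $w$. The set $V\sm V_0$ has complex dimension at most one. The real analytic set $(\pi')^{-1}(T')$ has real dimension at most two, since $T'$ does and the fibers of $\pi'$ are countable. Thus
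\[
Z=(V\sm V_0)\cup(\pi')^{-1}(T')
\]
is a countable union of real manifolds of dimension at most two. As $M$ has dimension three, the vertical segment from almost every $q\in M\cap U_1$ misses $\pi(Z)$. Call such a point $q$ \emph{generic} if in addition $f$ extends biholomorphically near $q$. By Proposition~\ref{p1}, generic points are dense.

The segment $w(t)$ from a generic point has a continuous \emph{lift} $(w(t),w'(t))\in V$, which starts as $w'(t)=f(w(t))$. Since $V$ is closed and all its points over the segment belong to $V_0$, the lift continues as long as $w'(t)$ stays in a compact subset of $U_1'$. Moreover, $w'(t)\notin T'$ for $t>0$.

\begin{lemma}\label{trap}
Let $(w,w')=(w(t_1),w'(t_1))$, $t_1>0$, be a point of such a lift. If $\Omega_w\Subset\Delta$, then $w_1'$ lies in the convex hull of $f_1(\ga_w(\Omega_w))$.
\end{lemma}

\begin{proof}
Write $\ga_t$ and $\Omega_t$ for $\ga_{w(t)}$ and $\Omega_{w(t)}$, and put
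\[
\phi_t(\zeta)=f_1(\ga_t(\zeta))-w_1'(t).
\]
This is continuous in $(t,\zeta)$ wherever $\ga_t(\zeta)\in\ov D$, and holomorphic on $\Omega_t$. It is not constant on $\Omega_t$, because $f\circ\ga_t$ is a nonconstant mapping into the graph $Q'_{w'(t)}$. Call $t\in(0,t_1]$ \emph{good} if $\Omega_t$ contains a loop along which $\phi_t$ does not vanish and has nonzero winding number. In particular, $t$ is good if $\phi_t$ has a zero in $\Omega_t$. A loop can wind only around points of its convex hull, so it suffices to show that $t_1$ is good.

All small $t$ are good. Indeed, $f$ is biholomorphic near the initial point $q$, so by (S5) the function $\phi_0$ has a simple zero at $q_1$. Hence $\phi_t$ has a zero in the disc $|\zeta-q_1|\le Ct$. On this disc $\rho\circ\ga_t\le Ct^2-t/2<0$ by (S4) and \eqref{mono}, so the disc lies in $\Omega_t$.

A loop that serves for $t$ also serves for slightly larger values. So if some value is not good, there is a least such value $t$. Then $\phi_t$ has no zero in $\Omega_t$.

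Suppose that $\phi_t(\zeta)=0$ for some $\zeta\in\partial\Omega_t$. Since $\Omega_t\subset\Omega_{t_1}\Subset\Delta$, the mapping $f\circ\ga_t$ sends $\partial\Omega_t$ into $M'\cap Q'_{w'(t)}$. By (S2), $f(\ga_t(\zeta))=w'(t)$. This point lies in $M'\sm T'$, so by (S4) it is isolated in $M'\cap Q'_{w'(t)}$. As $f$ has discrete fibers, $\zeta$ is isolated in $\partial\Omega_t$. Thus $\Omega_t$ contains a punctured disc about $\zeta$, and $\phi_t$ is holomorphic on the full disc with a zero at its center. A small circle then shows that $t$ is good, which it is not.

So $\phi_t$ has no zero on the compact set $\ov{\Omega_t}$. By continuity there is $t_0<t$ such that $\phi_\tau$ has no zero in $\Omega_\tau\subset\Omega_t$ for any $\tau\in[t_0,t]$. The value $t_0$ is good. Its loop lies in each of these $\Omega_\tau$, and the winding number of $\phi_\tau$ along it does not depend on $\tau$. Hence $t$ is good, a contradiction.
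\end{proof}

\begin{lemma}\label{count}
For each $q\in M\cap U_1$ there is a countable set $E_q\subset U_1'$ with the following property. If $(w^j,w'^j)\in V$ converges to $(q,w')$ with $w'\in U_1'$, and $\diam\Omega_{w^j}$ does not tend to zero, then $w'\in E_q$.
\end{lemma}

\begin{proof}
By finite type, $S=\ga_q^{-1}(M)$ is a proper real analytic subset of $\Delta$, hence a locally finite union of points and arcs. Let $\mathcal I$ be a countable family consisting of a base of relatively compact discs for the open set $\ga_q^{-1}(D)$ and a base of subarcs for the arcs of $S$. For $I\in\mathcal I$ the set $f(\ga_q(I))$ is uncountable, since $f$ has discrete fibers. By (S3) it lies in $Q'_{w'}$ for at most finitely many $w'$. Let $E_q$ consist of all these $w'$, as $I$ ranges over $\mathcal I$.

Given a sequence as in the statement, we may assume that each $\Omega_{w^j}$ contains a path of a fixed small diameter starting at $w_1^j$. A subsequence of these paths converges in the Hausdorff metric to a continuum $K\subset\Delta$ of that diameter, and $f(\ga_q(K))\subset Q'_{w'}$. If $K\subset S$, then $K$ contains an arc $I\in\mathcal I$. Otherwise $K$ meets a disc $I\in\mathcal I$, and this disc lies in $\Omega_{w^j}$ for large $j$. In either case $f(\ga_q(I))\subset Q'_{w'}$, so $w'\in E_q$.
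\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Fix any $q\in M\cap U_1$. Let $B'\Subset U_1'$ be a ball about $f(q)$ whose boundary misses $E_q$. There are arbitrarily small such balls. We claim that there is $t_0>0$ such that the lifts from all generic points near $q$ exist and stay in $B'$ for $t\le t_0$.

If not, there are points $(w^j,w'^j)$ on such lifts with $w^j\to q$ and $w'^j\to w'\in\partial B'$. By Lemma~\ref{count}, $\diam\Omega_{w^j}\to0$. Lemma~\ref{trap} and the continuity of $f$ then give $w_1'=f_1(q)$. Passing to the limit in $f(\ga_{w^j}(w_1^j))\in Q'_{w'^j}$ gives $f(q)\in Q'_{w'}$. By (S2), $w'=f(q)$, which is the center of $B'$. This contradiction proves the claim.

Since generic points are dense, every $w\in U^+$ near $q$ lies under a point $(w,w')$ of a two-dimensional component of $V$, with $w'\in\ov{B'}$.

Apply this first with $q=0$. For $w\notin\ov D$ in some neighborhood $U_0\subset U_1$ of the origin we may define $A_k(w)=a_k'(w')$, where $(w,w')$ is any point of $V$ over $w$. The choice does not matter, since $w$ determines $Q'_{w'}$. The function $A_k$ is holomorphic there, because locally it is the mean of $a_k'$ over the sheets of a branched covering.

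Now apply it with any $q\in M\cap U_0$ and arbitrarily small $B'$. This shows that $A_k(w)\to a_k'(f(q))$ as $w\to q$. Together with $a_k'\circ f$ on $\ov D$, we obtain a continuous function on $U_0$ that is holomorphic off $M$. By Morera's theorem it is holomorphic on $U_0$.
\end{proof}

\section{Transversality and the extendability of $f$}

Among the functions $a_k'$ choose one, $a$, for which $a(\cdot,0)$ has the least order of vanishing $m$ at zero. By (S3), $1\le m<\infty$. Let $A$ be the extension of $a\circ f$, and recall that $A_0$ extends $f_2$. All statements below concern small neighborhoods of the origin.

\begin{lemma}\label{trans}
The function $A_0$ is $z_2$ times a nonvanishing holomorphic function, and $A(\cdot,0)\not\equiv0$.
\end{lemma}

\begin{proof}
The analytic set $\{(z,z'):a_k'(z')=A_k(z)\text{ for all }k\}$ contains the graph of $f$, and by (S3) it has finite fibers over $z$. Near $(0,0)$ its two-dimensional part is therefore a branched covering, with sheets $F_1(z),\dots,F_n(z)$ and $F_i(0)=0$. The Jacobian of $(A,A_0)=(a,a_0')\circ f$ is not identically zero. Since also $(A,A_0)=(a,a_0')\circ F_i$, all the $F_i$ are locally biholomorphic outside some proper analytic subset $\Sigma$.

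On the connected three-dimensional manifold $\mathcal M=\{(z,\bar w):z\in Q_w\}$ we have
\begin{equation}\label{inv}
\rho'\big(F_i(z),\ov{F_j(w)}\big)=0\qquad\text{for all }i,j .
\end{equation}
To see this, first let $w\in U^+$ and $z\in\ga_w(\Omega_w)$. Then $f(z)\in Q'_{F_j(w)}$ by Proposition~\ref{p2}, so $F_j(w)\in Q'_{f(z)}=Q'_{F_i(z)}$, and \eqref{inv} holds. Such pairs fill an open subset of $\mathcal M$ with the origin in its closure. The elementary symmetric functions of the $n^2$ numbers in \eqref{inv} are holomorphic in $(z,\bar w)$, so they vanish on all of $\mathcal M$.

Let $R(z,\bar w)$ be the product of these $n^2$ numbers. At a point of $\mathcal M$ with $z\notin\Sigma$, each factor, as a function of $z$, vanishes on $Q_w$ and has nonzero differential. Hence
\begin{equation}\label{norm}
R(z,\bar w)=\beta(z,\bar w)\,\rho(z,\bar w)^{n^2},
\end{equation}
where $\beta$ is holomorphic and does not vanish at such points. By Hermitian symmetry, $\beta$ does not vanish at points of $\mathcal M$ with $w\notin\Sigma$ either.

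Suppose that $\beta(0,0)=0$. Then the zero set of $\beta$ on $\mathcal M$ is two-dimensional and lies in $\{z\in\Sigma,\ w\in\Sigma\}$. So it contains a product of two pieces of curves. Infinitely many $w$ then have Segre varieties containing the same piece of curve, contrary to (S3). Thus $\beta(0,0)\neq0$.

Putting $w=0$ in \eqref{norm} gives $A_0(z)^{n^2}=\beta(z,0)z_2^{n^2}$, which proves the first assertion. If $w_2=0$ and $A(w)=0$, then $F_j(w)=0$ for all $j$. Hence $R(\cdot,\bar w)=R(\cdot,0)$, so $Q_w=Q_0$ by \eqref{norm}, and $w=0$. This proves the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
By Lemma~\ref{trans} we may use $(z_1,A_0)$ as coordinates in the source. Then $f_2=z_2$, and $A(\cdot,0)$ vanishes to some finite order $l\ge1$. It remains to extend $f_1$.

For small $z$, the equation
\[
a(\xi,z_2)=A(z)
\]
has $m$ roots $\xi$ near zero, and $f_1(z)$ is one of them when $z\in D$. At a multiple root $\partial a/\partial\xi=0$, so $|\xi|^{m-1}\le C|z_2|$. This gives $|A(z)|\le C|z_2|$, and hence $|z_1|^l\le C_0|z_2|$ for a fixed $C_0$. For small $r$, the roots therefore form an unbranched covering of
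\[
Y=\{z:C_0|z_2|<|z_1|^l<r^l\}.
\]
The set $Y$ is a disc bundle over a punctured disc. For small real $t\neq0$, its fundamental group is generated by the boundary of the disc
\[
\Delta_t=\{z:|z_1|^l\le2C_0|t|,\ z_2=it\}.
\]

We show that there are arbitrarily small $t$ with $\Delta_t\subset D$. By the choice of $m$,
\[
|h'(\zeta,\bar z')-\bar z_2'|\le C|\zeta|\big(|z_1'|^m+|z_2'|\big)\le C|\zeta|\big(|a(z')|+|z_2'|\big).
\]
On $M'$ we have $z_2'=h'(z_1',\bar z')$. Taking $z'=f(z)$, we obtain
\[
|\im z_2|\le C|f_1(z)|\big(|z_1|^l+|z_2|\big),\qquad z\in M .
\]
Since $f_1(z)\to0$ as $z\to0$, the disc $\Delta_t$ misses $M$ for small $t\neq0$. The same inequality shows that $M$ is tangent to $\{\im z_2=0\}$ at the origin. So $\Delta_t$ and $\Delta_{-t}$ lie on opposite sides of $M$, and one of them lies in $D$.

Let $\Pi=\{|z_1|<r,\ |z_2|<r^l/C_0\}$. Fix $t$ so that $\Delta_t$ lies in the component of $D\cap\Pi$ adjacent to the origin. The root $f_1$ is single valued along $\partial\Delta_t$, so it continues to a single valued holomorphic function $g$ on $Y$. The slices of $Y$ with $z_2$ fixed are annuli, and the Laurent coefficients of $g$ in $z_1$ are holomorphic on $|z_2|<r^l/C_0$. Those of negative index vanish for $z_2$ near $it$, because $f_1$ is holomorphic near $\Delta_t$. Hence they vanish identically, and $g$ extends holomorphically to $\Pi$. This extension agrees with $f_1$ near $\Delta_t$, and therefore on $D$ near the origin.
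\end{proof}

\end{document}
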